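\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Global dynamics of $n$-dimensional Lotka--Volterra competition models with seasonal succession:\\ uniqueness implies convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Lotka--Volterra competition among any number of species, with a fixed competition matrix and periodic seasons of arbitrary length and amplitude. We prove a determinant formula for the linearized Poincar\'e map. It yields a necessary and sufficient algebraic condition on the matrix for there to be at most one positive harmonic solution under every pattern of seasons. The same condition determines the global dynamics. If it holds and the averaged system is generic, then the fixed points of the Poincar\'e map correspond one-to-one to the equilibria of the averaged system and are hyperbolic with the same Morse indices. Moreover, there is no heteroclinic cycle and every orbit converges. The condition allows multistability, and it holds on an open set containing all symmetrizable competition matrices with nonzero principal minors. On this set the heteroclinic connections are exactly the edges of the invasion graph, and they are transverse within their faces. For symmetrizable matrices, MacArthur's function of the annual mean is a Lyapunov function, and convergence needs no genericity assumption. Finally, we prove convergence of time averages in non-periodic environments, including white noise.
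\end{abstract}

\section{Introduction}

Most communities live in an environment that changes with the time of year. Hutchinson \cite{Hut} proposed that such changes let competitors coexist when they could not do so under constant conditions. Chesson and Huntly \cite{CH} pointed out that if the environment acts additively on linear per capita growth rates, then invasion rates depend only on the mean environment. Invasion rates, however, describe only the growth of rare species. They do not tell us how many periodic regimes a community has, which of them are stable, or whether the populations settle down at all. We ask when the mean environment answers these questions too.

We consider the model
\begin{equation}\label{model}
\frac{dx_i}{dt}=x_i\Big(b_i(t)-c(t)\sum_{j=1}^n a_{ij}x_j\Big),\qquad i=1,\dots,n,
\end{equation}
where $A=(a_{ij})$ has positive entries, and $b_i$ and $c\ge0$ are bounded measurable functions of period $\omega$. We scale $x$ so that $c$ has mean $1$, and write $r$ for the mean of $b$. The \emph{averaged system} is $x_i'=x_i(r-Ax)_i$. The model with seasonal succession, built on the approach of Klausmeier \cite{Kl}, is the case of two seasons: a bad one, in which $c=0$ and $b_i=-\mu_i$, and a good one, in which $c$ and $b_i$ are positive constants. Fixed points of the Poincar\'e map $\PP$ of \eqref{model} correspond to harmonic, that is $\omega$-periodic, solutions.

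For two species, de Mottoni and Schiaffino \cite{dMS} proved that all solutions of a periodic competition system converge to harmonic ones. Hsu and Zhao \cite{HZ} classified the two-species model with seasonal succession and found the phase portraits of the averaged system. For three species, Niu, Wang and Xie \cite{NWX1} divided the model into 33 classes by its boundary dynamics. They proved convergence in classes 1--18, and in classes 19--25 and 33 under the hypothesis that the positive fixed point is unique. They identified uniqueness as the main difficulty, and their sequel \cite{NWX2} gives cases in which it holds and cases in which it fails.

These works use monotonicity in the plane or the topology of a two-dimensional carrying simplex, and neither is available for larger $n$. In arbitrary dimension the existence of positive periodic solutions is understood \cite{TZ}. The convergence theorems known to us rely on dominance conditions on the coefficients \cite{Go,TA}, or on Volterra--Lyapunov stability with small forcing \cite{KK}, and they describe communities with a single attractor.

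In this paper we determine, in every dimension, the matrices for which uniqueness holds under all seasons, and we prove that for these matrices uniqueness implies convergence. Let
\[
\Pi_j=\Id-a_{jj}^{-1}Ae_je_j^{T},\qquad \Pi_\sigma=\Pi_{j_m}\cdots\Pi_{j_1}\quad\text{for a word }\sigma=(j_1,\dots,j_m).
\]
Thus $\Pi_j$ projects onto the $j$th coordinate hyperplane along the $j$th column of $A$. Our criterion is
\begin{equation}\label{U}\tag{U}
\det A\cdot\det(\Id-\Pi_\sigma)\ge0\quad\text{for every word }\sigma .
\end{equation}
It comes from a formula that expresses $\det(\Id-D\PP)$ at a positive fixed point as an average of the numbers $\det(\Id-\Pi_\sigma)$. The seasons enter only through the weights of this average (Theorem \ref{thm:formula}).

Suppose that the principal minors of $A$ are nonzero. If \eqref{U} fails, then every averaged system with matrix $A$ and a positive equilibrium acquires several positive harmonic solutions under suitable seasons. If \eqref{U} holds, there is never more than one (Theorem \ref{thm:unique}). In the latter case, for $r$ outside finitely many hyperplanes, $\PP$ has exactly one fixed point for each equilibrium of the averaged system. This fixed point is hyperbolic with the same Morse index, and every orbit converges (Theorem \ref{thm:main}). So the seasons can neither create nor destroy a stable community, and they cannot produce subharmonics, invariant closed curves of nonconvergent orbits, or chaos.

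The main examples are the \emph{symmetrizable} matrices, those for which $HA$ is symmetric for some positive diagonal matrix $H$. They arise in MacArthur's theory of competition for resources \cite{Mac}. Every positive $2\times2$ matrix is symmetrizable, so this class contains the setting of \cite{HZ}. We show that MacArthur's minimization principle holds exactly for the running annual mean of a solution. This gives convergence with no genericity or definiteness assumption (Theorem \ref{thm:sym}).

On an open set containing all symmetrizable matrices with nonzero principal minors, we also determine the heteroclinic connections. They are the edges of the invasion graph of Hofbauer and Schreiber \cite{HS}, and they are transverse within their faces (Theorem \ref{thm:connect}). The closest earlier result is that of Almaraz, Kalita, Langa and Soler-Toscano \cite{AKLS}, who identified the connections with the edges for autonomous Volterra--Lyapunov stable systems. Lastly, time averages still converge when the environment merely has a mean (Theorem \ref{thm:aperiodic}).

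Section \ref{sec:prelim} fixes notation and introduces a linear equation used throughout. Section \ref{sec:formula} contains the determinant formula and the uniqueness criterion. Section \ref{sec:dyn} treats the global dynamics, and Section \ref{sec:disc} lists what remains open.

\section{Notation and preliminaries}\label{sec:prelim}

Let $N=\{1,\dots,n\}$. For $K\subset N$, we write $\R^K$ for the space of vectors vanishing outside $K$, and $A_K$ for the principal submatrix. Let $\kappa(K)$ be the number of eigenvalues of $A_K$ with negative real part. We call $A$ \emph{nondegenerate} if every $A_K$ is invertible. The norm $|\cdot|$ is the maximum norm, and $C$ denotes constants. Solutions of \eqref{model} are taken in $\R^n_+$; those with support $K$ solve the subsystem with matrix $A_K$. Replacing $x(t)$ by $\omega x(\omega t)$, we assume $\omega=1$, except in Theorem \ref{thm:unique}(ii). Put
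\[
W(X)=r-AX .
\]

\begin{definition}
Let $A$ be nondegenerate. For $I\subset N$, let $q^I\in\R^I$ solve $W_j(q^I)=0$ for $j\in I$, and let $\lambda^I=W(q^I)$ be the vector of invasion rates. The set $I$ is \emph{feasible} if $q^I_j>0$ for all $j\in I$. The vector $r$ is \emph{generic} if $\lambda^I_j\ne0$ whenever $I$ is feasible and $j\notin I$. The \emph{invasion graph} \cite{HS} has the feasible sets as vertices, and an edge $I\to J$ when $I\neq J$ and
\[
\lambda^I_j>0\ \text{ for } j\in J\setminus I,\qquad \lambda^J_j<0\ \text{ for } j\in I\setminus J .
\]
\end{definition}

The points $q^I$ with $I$ feasible are the equilibria of the averaged system. Genericity plays the role of the restriction to stable classes in \cite{NWX1}.

Let $B(t)=\int_0^tb$. If $x_i>0$, then $(e^{B_i}/x_i)'\ge a_{ii}ce^{B_i}$, so
\begin{equation}\label{bound}
\frac1{x_i(t)}\ge a_{ii}\int_{t-1}^t c(s)e^{B_i(s)-B_i(t)}\,ds\qquad(t\ge1).
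\end{equation}
Hence all solutions are bounded in forward time. The next lemma is a version of a known existence result; compare \cite{TZ}.

\begin{lemma}\label{lem:exist}
Let $\int_{t_0}^{t_1}c>0$. For every positive vector $X$ there is a positive solution of \eqref{model} on $[t_0,t_1]$ with $\int_{t_0}^{t_1}cx=X$.
\end{lemma}

\begin{proof}
For $v\in C([t_0,t_1],\R^n)$ set $x_i[v]=X_ie^{v_i}/\int_{t_0}^{t_1} ce^{v_i}$ and $(Sv)(t)=\int_{t_0}^t(b-cAx[v])$. Then $|Sv|\le\int_{t_0}^{t_1}|b|+|AX|$ for all $v$. The map $S$ is continuous and sends bounded sets to uniformly Lipschitz sets. By Schauder's theorem it has a fixed point $v$, and $x[v]$ is the required solution.
\end{proof}

A \emph{control} is a matrix $D(t)=\diag(d_j(t))$ with locally integrable entries $d_j\ge0$. A control on a compact interval is \emph{full} if $\int d_j>0$ for every $j$. We write $M_D$ for the transition matrix over that interval of
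\begin{equation}\label{lin}
w'=-AD(t)w .
\end{equation}
A \emph{path} is a solution of $X'=D(t)W(X)$ for some control $D$. Along a path, $w=W(X)$ solves \eqref{lin}. A straight segment is a path if each coordinate $X_j$ is either constant or moves in the direction of $W_j$, with $W_j\neq0$ on the closed segment. A path or a solution of \eqref{lin} is \emph{closed} if its two endpoints agree.

These notions arise from \eqref{model} in three ways. Put $g(s)=(e^s-1)/s$ and $g(0)=1$.
\begin{enumerate}[(a)]
\item If $x$ and $\tilde x$ are positive solutions, then $w=\log\tilde x-\log x$ solves \eqref{lin} with $d_j=cx_jg(w_j)$.
\item The variational equation along a positive solution $x$, in logarithmic coordinates, is \eqref{lin} with $d_j=cx_j$.
\item For any solution $x$, the \emph{annual mean} $\hat x(t)=\int_t^{t+1}cx$ satisfies $x_j(t+1)=x_j(t)e^{W_j(\hat x(t))}$. Since $\hat x'(t)=c(t)(x(t+1)-x(t))$, the annual mean is a path:
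\begin{equation}\label{mean}
\hat x'=D(t)W(\hat x),\qquad d_j=c\,x_j\,g(W_j(\hat x)).
\end{equation}
\end{enumerate}

By (c), $x(0)$ is a fixed point of $\PP$ if and only if $\hat x$ is constant on $[0,1]$. In that case $\hat x$ is an equilibrium of the averaged system with the same support. Lemma \ref{lem:exist}, applied to subsystems, shows that every equilibrium arises in this way. At a fixed point with support $I$, the matrix $D\PP$ is block triangular. One diagonal block is given by (b) for $A_I$, and the other is $\diag(e^{W_j(\hat x)})_{j\notin I}$.

\begin{lemma}[\cite{HSZ}; {\cite[Section 1.2]{Zhao}}]\label{lem:HSZ}
Let $f$ be a continuous map of a compact metric space. Suppose that every orbit converges to a fixed point, that every fixed point is an isolated invariant set, and that there is no homoclinic orbit or heteroclinic cycle of fixed points. Then every compact internally chain transitive set is a fixed point.
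\end{lemma}

The omega limit set of a bounded orbit is internally chain transitive \cite{HSZ}.

\section{The determinant formula for the Poincar\'e map}\label{sec:formula}

For a control $D$ on $[0,T]$ and a word $\sigma=(j_1,\dots,j_m)$, define
\[
p_D(\sigma)=\det M_D\int_{0<t_1<\dots<t_m<T}\ \prod_{k=1}^m a_{j_kj_k}d_{j_k}(t_k)\,dt_1\cdots dt_m .
\]
For the empty word, $p_D=\det M_D$ and $\Pi_\sigma=\Id$. By Liouville's formula, $\det M_D=\exp(-\int\sum_ja_{jj}d_j)$. Thus $p_D$ is a probability distribution on words: it is the law of the order in which independent Poisson clocks with rates $a_{jj}d_j(t)$ ring.

\begin{theorem}[Determinant formula]\label{thm:formula}
For every control $D$ on $[0,T]$ and every $n\times n$ matrix $G$,
\begin{equation}\label{formula}
\det(\Id-M_DG)=\sum_\sigma p_D(\sigma)\det(\Id-\Pi_\sigma G).
\end{equation}
\end{theorem}

\begin{proof}
Let $\Lambda(M)=\bigoplus_k\Lambda^kM$ be the action of $M$ on the exterior algebra. Since $Ae_je_j^T$ has rank one, every minor of $\Id-sAe_je_j^T$ is affine in $s$. Comparing $s=0$ with $s=1/a_{jj}$ gives
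\[
\frac{d}{ds}\Lambda(\Id-sAe_je_j^T)=a_{jj}\big(\Lambda(\Pi_j)-\Id\big).
\]
Now $AD=\sum_jd_jAe_je_j^T$, and $\Lambda$ is multiplicative. So the fundamental matrix $M(t)$ of \eqref{lin} satisfies
\[
\Lambda(M)'=\sum_ja_{jj}d_j(t)\big(\Lambda(\Pi_j)-\Id\big)\Lambda(M).
\]
Hence $Z=\Lambda(M)/\det M$ solves $Z'=\sum_ja_{jj}d_j\Lambda(\Pi_j)Z$ with $Z(0)=\Id$. Picard iteration gives the absolutely convergent series $\Lambda(M_D)=\sum_\sigma p_D(\sigma)\Lambda(\Pi_\sigma)$. Formula \eqref{formula} follows because
$\det(\Id-MG)=\sum_k(-1)^k\operatorname{tr}(\Lambda^kM\,\Lambda^kG)$ is linear in $\Lambda(M)$.
\end{proof}

\begin{proposition}\label{prop:U}
Let $\det A\ne0$.
\begin{enumerate}[{\rm(i)}]
\item Condition \eqref{U} holds if and only if, for every control, every closed solution of \eqref{lin} is constant. In that case every closed path is constant.
\item Condition \eqref{U} passes from $A$ to every invertible $A_K$.
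\item If \eqref{U} holds and $D$ is full, then $M_D$ has no eigenvalue on the unit circle and has exactly $\kappa(N)$ eigenvalues outside it.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\delta(M)=\det(\Id-M)/\det A$. After a change of time, all controls may be taken on $[0,1]$, where the full ones form a convex set.

(i) Assume \eqref{U}. If $\sigma$ contains each letter exactly once, then $\Id-\Pi_\sigma=AL^{-1}$, where $L_{ij}=a_{ij}$ if $j=i$ or $j$ precedes $i$ in $\sigma$, and $L_{ij}=0$ otherwise. So $\delta(\Pi_\sigma)=1/\prod_ja_{jj}$. Keeping only these $n!$ words in \eqref{formula}, we obtain
\begin{equation}\label{lower}
\delta(M_D)\ge\det M_D\prod_j\int d_j>0\qquad\text{for full }D.
\end{equation}
Let $w$ be a closed solution for any control, and let $K=\{j:\int d_j>0\}$. Adding a constant vector supported outside $K$, we may assume that $w(0)\in\R^K$. Append a time interval on which $d_j=0$ for $j\in K$ and $d_j=1$ for $j\notin K$. On this interval $w$ does not move, and the extended control is full. By \eqref{lower}, $w\equiv0$. So the original solution was constant.

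Conversely, suppose that closed solutions are constant. A constant solution for a full control is zero, so $\delta(M_D)\ne0$ for all full $D$. Since $\delta(e^{-\varepsilon A})>0$ for small $\varepsilon>0$, convexity gives $\delta(M_D)>0$. Moreover
\begin{equation}\label{limit}
\Pi_j=\lim_{s\to\infty}\exp(-sAe_je_j^T),
\end{equation}
so every $\Pi_\sigma$ is a limit of matrices $M_D$ with $D$ full. This proves \eqref{U}. The claim about paths follows because $W$ is injective.

(ii) Let $w$ be a closed solution for $A_K$. Then $\int Dw=0$. Therefore $w(0)-A\int_0^tDw$ is a closed solution for $A$, with $D$ extended by zero. Its coordinates in $K$ are those of $w$, so $w$ is constant.

(iii) Let $M=M_D$. Each power $M^k$ comes from a full control, so $\delta(M^k)>0$. By \eqref{formula} and \eqref{U}, $\delta(\Pi_\sigma M^k)=\delta(M^k\Pi_\sigma)\ge0$ for every $\sigma$. Apply \eqref{formula} with $G=M^k$ and keep only the empty word. This gives
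\[
\prod_\mu\frac{1-\mu^{k+1}}{1-\mu^k}=\frac{\delta(M^{k+1})}{\delta(M^k)}\ge\det M>0,
\]
where $\mu$ runs over the eigenvalues of $M$. Let $k\to\infty$ along a sequence such that $\mu^{k+1}\to1$ for all $\mu$ of modulus one. The factors with $|\mu|\neq1$ stay bounded. A factor with $|\mu|=1$ tends to $0$, since $\mu\neq1$. So there is no such factor. By convexity, the number of eigenvalues outside the unit circle is the same for all full controls, and for $M=e^{-A}$ it equals $\kappa(N)$.
\end{proof}

\begin{theorem}[Uniqueness criterion]\label{thm:unique}
Let $A$ be nondegenerate.
\begin{enumerate}[{\rm(i)}]
\item If \eqref{U} holds, then for all $b$ and $c$ the map $\PP$ has exactly one fixed point $\theta^I$ with support $I$ for each feasible $I$, and no other fixed point.
\item Suppose that \eqref{U} fails and that $q=A^{-1}r$ is positive. Then for every large $\omega$ there is a piecewise constant $\omega$-periodic $b$ with mean $r$ such that \eqref{model}, with $c\equiv1$, has at least two positive $\omega$-periodic solutions.
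\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Section \ref{sec:prelim}, the supports of fixed points are exactly the feasible sets. By (a), two fixed points with support $I$ give a closed solution of \eqref{lin} for $A_I$ with a full control. It vanishes by Proposition \ref{prop:U}.

(ii) Take $\sigma=(j_1,\dots,j_m)$ with $\delta(\Pi_\sigma)<0$. Every letter occurs in $\sigma$, since the range of $\Id-\Pi_\sigma$ lies in the span of the vectors $Ae_{j_k}$. Divide $[0,\omega]$ into $m$ equal intervals. On the $k$th, let $d_{j_k}$ be a positive constant and let the other entries vanish. Choose the constants, independently of $\omega$, so that $d_j$ has mean $q_j$. By \eqref{limit}, $\delta(M_D)<0$ for large $\omega$.

Approximation in $L^1$ gives a smooth positive $\omega$-periodic function $x$ with mean $q$ and $\delta(M_{\diag x})<0$. It solves \eqref{model} with $c\equiv1$ and $b_i=x_i'/x_i+(Ax)_i$, and this $b$ has mean $r$. By (b), $x(0)$ is a nondegenerate fixed point of index $-\sgn\det A$. Such a fixed point persists when $b$ is replaced by its averages over a fine partition, so we may take $b$ piecewise constant.

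It remains to show that the total index of the positive fixed points is $\sgn\det A$. Deform $b$ linearly to $r$, and then decrease the period $\tau$ from $\omega$ towards $0$. Throughout, a positive periodic solution has mean $q$. Hence $x_i$ takes the value $q_i$, and the variation of $\log x_i$ over a period is uniformly bounded. So the positive fixed points stay in a compact subset of the open cone, and their total index is constant. As $\tau\to0$, $(x-\PP(x))/\tau$ converges locally uniformly to $\diag(x)(Ax-r)$. The only positive zero of this map is $q$, with degree $\sgn\det A$.
\end{proof}

\begin{remark}
The projections $\Pi_j$ are the steps of Gauss--Seidel relaxation, and they also occur in the Skorokhod problem \cite{DI}. The absence of closed paths is analogous to the absence of improvement cycles in a potential game \cite{MS}. Condition \eqref{U} does not require the products $\Pi_\sigma$ to be bounded, which is why it allows saddles and multistability. It contains the classical condition that $h_ja_{jj}>\sum_{i\ne j}h_ia_{ij}$ for some $h_i>0$ and all $j$. Indeed, $\sum_ih_i|w_i|$ then drops along every nonconstant solution of \eqref{lin}.
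\end{remark}

\section{Dynamics of the $n$-dimensional models}\label{sec:dyn}

\subsection{Classification via the averaged system}

\begin{theorem}\label{thm:main}
Let $A$ be nondegenerate and satisfy \eqref{U}, and let $r$ be generic. Then the following hold for every $b$ with mean $r$ and every $c$.
\begin{enumerate}[{\rm(i)}]
\item Each $\theta^I$ is hyperbolic, with unstable dimension $\kappa(I)+\#\{j:\lambda^I_j>0\}$. This is also the unstable dimension of $q^I$ in the averaged system.
\item The invasion graph has no cycle. If $\PP$ has a nonconstant full orbit from $\theta^I$ to $\theta^J$, then $I\to J$.
\item Every orbit of $\PP$ in $\R^n_+$ converges to a fixed point $\theta^J$. If the orbit is positive, then $\lambda^J\le0$. For almost every initial point, also $\kappa(J)=0$.
\end{enumerate}
\end{theorem}

The idea is to turn any recurrence into a nonconstant closed path, which Proposition \ref{prop:U} forbids. The first lemma closes small gaps, and the second passes an equilibrium in finite time. In both we assume the hypotheses of the theorem.

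\begin{lemma}\label{lem:bridge}
Let $X$ be a nonconstant path in $\R^K$ whose control satisfies $d_i\le Cd_j$ for all $i,j\in K$. Then there are times $t_-<t_+$ and disjoint neighborhoods $V^\pm$ of $X(t_\pm)$ in $\R^K$ such that a path leads from every point of $V^-$ to every point of $V^+$.
\end{lemma}

\begin{proof}
Taking $\int\sum_{j\in K}d_j$ as time, we may assume that the $d_j$, $j\in K$, lie between positive constants. Choose a time at which $S=\{j\in K:W_j(X)\ne0\}$ has the largest cardinality. Then $S\neq\emptyset$. On a short interval $[t_-,t_+]$ containing this time, $X_j$ is strictly monotone for $j\in S$, while $W_j(X)=0$ and $X_j$ is constant for $j\in K\setminus S$. Shorten the interval so that each $W_j$, $j\in S$, has a fixed nonzero sign near the box with corners $X(t_\pm)$.

Let $\Delta=X(t_+)-X(t_-)$ and fix $i\in S$. The three straight moves
\[
\tfrac12\Delta_ie_i,\qquad \Delta-\Delta_ie_i,\qquad \tfrac12\Delta_ie_i
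\]
form a path from $X(t_-)$ to $X(t_+)$. For $j\in K\setminus S$, the values of $W_j$ at its two corners are $-a_{ji}\Delta_i/2$ and $a_{ji}\Delta_i/2$. They are nonzero and have opposite signs.

Now perturb both endpoints slightly. The coordinates in $S$ are matched by adjusting the three moves. The small change needed in a coordinate $j\in K\setminus S$ is made at the corner where $W_j$ has the sign of that change.
\end{proof}

Let $J\subset K$ be feasible. We say that a path $X:[0,\infty)\to\R^K$ \emph{arrives at $J$} if
\begin{itemize}
\item $X(t)\to q^J$;
\item for some $\varepsilon>0$, $X_j\ge0$ and $W_j(X)\le-\varepsilon$ for all $j\in K\setminus J$;
\item $D_J(t)-\Gamma(t)\to0$ for some $1$-periodic full control $\Gamma$ on $J$.
\end{itemize}
A path on $(-\infty,0]$ \emph{leaves $J$} if the same conditions hold with $t\to-\infty$ and with $W_j(X)\ge\varepsilon$.

\begin{lemma}\label{lem:pass}
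Let $X$ in $\R^K$ arrive at $J$, and let $\tilde X$ in $\R^{\tilde K}$ leave $J$. Let $V$ and $\tilde V$ be neighborhoods of $X(0)$ in $\R^K$ and of $\tilde X(0)$ in $\R^{\tilde K}$. Then some path starts in $V$ and ends in $\tilde V$.
\end{lemma}

\begin{proof}
For a $1$-periodic full control $\Gamma$ on $J$, let $\Phi_\Gamma$ be the period map of $\eta'=-\Gamma A_J\eta$ on $\R^J$. The substitution $w=A_J\eta$ and Proposition \ref{prop:U} show that $\Phi_\Gamma$ is hyperbolic. Let $E^s(\Gamma)$ and $E^u(\Gamma)$ be its stable and unstable spaces. Let $\mathcal R$ be the interior in $\R^J$ of the set of $\eta$ such that $q^J+\eta$ can be reached from $V$. Since $q^J+\eta(t)$ is a path for each solution $\eta(t)$, we have $\Phi_\Gamma\mathcal R\subset\mathcal R$ for every $\Gamma$.

\emph{Step 1: $\mathcal R$ meets $E^s(\Gamma)$ for the limiting control $\Gamma$ of $X$.}
If $\eta(t)\in\R^J$ solves $\eta'=-D_JA_J\eta$ and stays small, then $X+\eta$ is a path. Indeed, the control is unchanged on $J$, and for $j\in K\setminus J$ the entry $d_j$ is multiplied by the bounded positive factor $W_j(X)/W_j(X+\eta)$.

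The transition maps of this equation over $[k,k+1]$ converge to $\Phi_\Gamma$. For $k\ge k_0$ they therefore preserve a narrow cone around $E^u(\Gamma)$ and expand its vectors in an adapted norm. Consider the solutions with $\eta(k_0)\in E^u(\Gamma)$. They satisfy $\sup_{[0,k]}|\eta|\le C|\eta(k)|$, and their values at time $k$ form a complement of $E^s(\Gamma)$ that is uniformly transverse to it. Let $\pi:\R^K\to\R^J$ be the coordinate projection, and choose such a solution with
\[
z:=\pi X(k)-q^J+\eta(k)\in E^s(\Gamma).
\]
For large $k$, this $\eta$ is uniformly small on $[0,k]$. Follow $X+\eta$ until time $k$, and then decrease the coordinates in $K\setminus J$ to zero along a segment. This is a path from $V$ to $q^J+z$, because $W_j<0$ near $q^J$ for $j\in K\setminus J$. The construction also works for all solutions close to $\eta$, so $z\in\mathcal R$.

\emph{Step 2: $\mathcal R$ meets $E^s(\Id)$.}
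Suppose that $z\in\mathcal R\cap E^s(\Gamma)$ and $E^u(\Gamma)\oplus E^s(\Gamma')=\R^J$. Write $\Phi_\Gamma^kz=z_k^u+z_k^s$ in this splitting. Then $\Phi_\Gamma^{-k}z_k^u\to0$, so for large $k$
\[
z_k^s=\Phi_\Gamma^k\big(z-\Phi_\Gamma^{-k}z_k^u\big)\in\mathcal R\cap E^s(\Gamma').
\]
The spaces $E^s$ and $E^u$ vary continuously along the segment of controls from $\Gamma$ to $\Id$. Finitely many such steps therefore lead to $\Id$.

\emph{Step 3.} Let $\tilde{\mathcal R}$ be the interior in $\R^J$ of the set of $\eta$ such that $\tilde V$ can be reached from $q^J+\eta$. Steps 1 and 2 in reversed time give a point $\tilde z\in\tilde{\mathcal R}\cap E^u(\Id)$. Take $z\in\mathcal R\cap E^s(\Id)$. For large $k$, the point $z+\Phi_\Id^{-k}\tilde z$ lies in $\mathcal R$, and its image under $\Phi_\Id^k$ lies in $\tilde{\mathcal R}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) This follows from the block form of $D\PP(\theta^I)$ and Proposition \ref{prop:U}. The averaged system is the case $b\equiv r$, $c\equiv1$.

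(ii) Given an edge $I\to J$, we first construct a path in $\R^{I\cup J}$ that leaves $I$ and arrives at $J$. Put $S=I\cap J$ and $\Delta=q^J-q^I$. Let $s(t)=e^t/2$ for $t\le0$ and $s(t)=1-e^{-t}/2$ for $t\ge0$, so that $s'=\min(s,1-s)$. By Proposition \ref{prop:U}, $A_S$ has no eigenvalue on the imaginary axis. Hence $\xi'=-A_S\xi$ has an exponentially decaying Green function $\mathcal G$ on $\R$. For $R>0$, the function
\[
\xi(t)=-\int_\R\mathcal G(R\tau)\,s'(t-\tau)\Delta_S\,d\tau\in\R^S
\]
solves $\xi'=-RA_S\xi-s'\Delta_S$. We have $s'(t-\tau)\le e^{|\tau|}s'(t)$. So for large $R$ we get $|\xi|\le Cs'/R$, and $\xi/s'$ has limits at $\pm\infty$ by dominated convergence.

Set $X=q^I+s\Delta+\xi$. Then $W(X)=(1-s)\lambda^I+s\lambda^J-A\xi$, and therefore
\[
\begin{aligned}
X_j'&=R\,W_j(X), &&&& j\in S,\\
X_j'&=s'q^J_j, & W_j(X)&=(1-s)\lambda^I_j+O(s'/R), && j\in J\setminus I,\\
X_j'&=-s'q^I_j, & W_j(X)&=s\lambda^J_j+O(s'/R), && j\in I\setminus J.
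\end{aligned}
\]
For large $R$ this is a path whose control is continuous and positive on $I\cup J$. The entry $d_j$ has a positive limit at $+\infty$ if $j\in J$, and at $-\infty$ if $j\in I$. Thus every forward tail of $X$ arrives at $J$, and every backward tail leaves $I$.

Suppose that the graph has a cycle. For each of its edges, take the path just constructed and the sets $V^\pm$ given by Lemma \ref{lem:bridge} on a compact piece of it. By Lemma \ref{lem:pass}, a path leads from the set $V^+$ of each edge to the set $V^-$ of the next. By Lemma \ref{lem:bridge}, these paths can be joined into a nonconstant closed path. This contradicts Proposition \ref{prop:U}(i).

Now consider a nonconstant full orbit from $\theta^I$ to $\theta^J$, with support $K\supset I\cup J$. For $j\in K\setminus J$ we have $x_j(k)\to0$ and $x_j(k+1)/x_j(k)\to e^{\lambda^J_j}$ as $k\to\infty$. By genericity, $\lambda^J_j<0$. Likewise $\lambda^I_j>0$ for $j\in K\setminus I$. So either $I\to J$, or $I=J=K$. In the second case, \eqref{mean} shows that the annual mean is a nonconstant path that leaves $I$ and arrives at $I$. Lemmas \ref{lem:bridge} and \ref{lem:pass} again give a nonconstant closed path, which is impossible.

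(iii) The hypotheses pass to subsystems. By induction on $n$, we may assume that all orbits on $\partial\R^n_+$ converge. Let $x$ be a positive solution, and let $\Omega$ be the omega limit set of $x(0)$ under $\PP$.

Suppose that $\Omega$ contains a positive point that is not fixed. The annual mean $X$ of the solution through this point is nonconstant on $[0,1]$, and Lemma \ref{lem:bridge} applies to it with $K=N$. Along a sequence of integers $k\to\infty$ we have $\hat x(k+t_\pm)\to X(t_\pm)$. So the path $\hat x$ visits $V^+$ and later visits $V^-$. This produces a nonconstant closed path, a contradiction.

Hence every point of $\Omega$ is fixed or lies on $\partial\R^n_+$, and every orbit in $\Omega$ converges. By (i) and (ii), Lemma \ref{lem:HSZ} applies to $\PP|_\Omega$. Thus $\Omega=\{\theta^J\}$, and $\lambda^J\le0$ as in (ii). Finally, $\PP$ is a local diffeomorphism, so the stable set of an unstable hyperbolic fixed point has measure zero.
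\end{proof}

Theorems \ref{thm:unique} and \ref{thm:main} combine into a statement that does not mention \eqref{U}.

\begin{corollary}[Uniqueness implies convergence]
Let $A$ be nondegenerate, and fix $r^0$ with $A^{-1}r^0$ positive. Suppose that \eqref{model}, with $c\equiv1$, has at most one positive harmonic solution for every piecewise constant periodic $b$ with mean $r^0$. Then the conclusions of Theorem \ref{thm:main} hold for every $c$ and every $b$ with generic mean.
\end{corollary}

\begin{remark}
For $n=3$ and $A$ as in Theorem \ref{thm:main}, the only recurrent point in the undetermined region of the phase portraits in \cite{NWX1} is one hyperbolic fixed point. In class 27 the invasion graph has a cycle, so nondegenerate matrices in that class violate \eqref{U}. An example is the circulant matrix with first row $(1,\alpha,\beta)$, where $0<\beta<1<\alpha$ and $\alpha+\beta<2$. Here $A+A^T$ is positive definite. Thus Volterra--Lyapunov stability does not imply \eqref{U}.
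\end{remark}

\subsection{Symmetrizable competition}

Let $HA$ be symmetric, where $H=\diag(h_j)$ and $h_j>0$. MacArthur's function \cite{Mac} is
\[
Q(X)=\tfrac12X\cdot HAX-X\cdot Hr .
\]
In the next theorem $A$ may be indefinite or singular, and $r$ is arbitrary.

\begin{theorem}\label{thm:sym}
Let $A$ be symmetrizable. For all $b$ and $c$, every solution of \eqref{model} satisfies
\begin{equation}\label{mac}
\frac{d}{dt}Q(\hat x(t))=-c(t)\sum_jh_jx_j(t)\,W_j(\hat x)\big(e^{W_j(\hat x)}-1\big)\le0 .
\end{equation}
The annual mean maps the fixed points of $\PP$ bijectively onto the equilibria of the averaged system, and every orbit of $\PP$ converges to a fixed point.
\end{theorem}

\begin{proof}
Since $\nabla Q=-HW$, along any path we have $Q(X)'=-\sum_jh_jd_jW_j^2$. With \eqref{mean} this gives \eqref{mac}. It also shows that closed paths are constant, for every $r$ and in every subsystem.

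Surjectivity was proved in Section \ref{sec:prelim}. Let $x$ and $\tilde x$ be harmonic solutions with the same mean, and restrict to their common support. With $w$ and $D$ as in (a), the function $Z(t)=\int_0^tc(\tilde x-x)$ satisfies $Z'=Dw$ and $w=w(0)-AZ$. So $Z$ is a closed path on $[0,1]$, with $r$ replaced by $w(0)$. Hence $Z\equiv0$, and $w$ is constant with $Dw=0$. As $D$ is full, $w=0$.

For convergence we use a square root substitution and the \L ojasiewicz inequality; see \cite{AH,Hong} for convergence in autonomous symmetric systems. Restrict to the support of a solution $x$. Since $(\log x_j)'$ is bounded, $x_j/\hat x_j$ lies between positive constants. Put $y_j=\hat x_j^{1/2}$ and $f(y)=Q(y_1^2,\dots,y_n^2)$. By \eqref{mean},
\[
y_j'=-c\,\gamma_j\,\partial_jf(y),\qquad \gamma_j=\frac{x_j\,g(W_j(\hat x))}{4h_j\hat x_j},
\]
and the $\gamma_j$ lie between positive constants. Hence $|\nabla f(y)|\,|y'|\le-C f(y)'$, and $f(y(t))$ decreases to a limit $f_\infty$. If this limit is attained, then $y$ is eventually constant.

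Otherwise, we use the \L ojasiewicz inequality \cite{Loj} for the polynomial $f$. For some $\alpha\in(0,1)$ it gives $|f-f_\infty|^{1-\alpha}\le C|\nabla f|$ near the compact limit set of $y$. Then $|y'|\le-C\big((f(y)-f_\infty)^\alpha\big)'$ for large $t$, so $y$ converges.

In both cases $\hat x(t)$ tends to a limit $X^*$. Every point in the omega limit set of $x(0)$ has constant annual mean $X^*$, and so it is the unique fixed point with that mean.
\end{proof}

\subsection{The heteroclinic connections}

We say that $A$ has the \emph{length property} if there is a constant $C_A$ with the following property. Whenever $w$ is absolutely continuous on $[t_0,t_1]$, $y$ and $e$ are integrable, and
\[
w'=-Ay+e,\qquad y_jw_j\ge0\quad\text{a.e., for all }j,
\]
we have
\begin{equation}\label{length}
\int_{t_0}^{t_1}|y|\le C_A\Big(|w(t_0)|+|w(t_1)|+\int_{t_0}^{t_1}|e|\Big).
\end{equation}
This property is open in $A$, because a small perturbation of $Ay$ can be put into $e$ and absorbed on the left. If $w(t_0)=w(t_1)$, then repeating $w$ many times improves \eqref{length} to
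\begin{equation}\label{closedlength}
\int|y|\le C_A\int|e| .
\end{equation}

\begin{lemma}\label{lem:length}
Every nondegenerate symmetrizable matrix has the length property.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Suppose first that some $w_j$ has no zero on an interval. Then $y_j$ has one sign there, so $\int|y_j|=|\int y_j|\le C(\sup|w|+\int|e|)$, as $A$ is invertible. Apply the induction hypothesis to the other coordinates, treating the terms with $y_j$ as part of $e$. On such an interval we obtain
\begin{equation}\label{local}
\int|y|\le C\Big(\sup|w|+\int|e|\Big).
\end{equation}
Call $[s,t]$ an \emph{arc of size $\rho$} if $\rho=|w(s)|>0$ and $t$ is the first time after $s$ with $|w(t)-w(s)|=\rho/2$. Estimate \eqref{local} holds on every arc. The matrix $HA^{-1}$ is symmetric, and $\Psi(w)=w\cdot HA^{-1}w$ satisfies
\begin{equation}\label{Psi}
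\Psi(w)'=-2\sum_jh_jy_jw_j+2w\cdot HA^{-1}e .
\end{equation}

We claim that for some $\varepsilon>0$, the function $\Psi(w)$ drops by at least $\varepsilon\rho^2$ on every arc with $\int|e|\le\varepsilon\rho$. If not, scaling gives arcs $(w^k,y^k,e^k)$ of size $1$ with $\int|e^k|\to0$ and, by \eqref{Psi}, $\int|y_j^kw_j^k|\to0$ for all $j$. By \eqref{local}, we can reparametrize them on $[0,1]$ so that $|y^k|+|e^k|$ is uniformly bounded. Along a subsequence, $w^k\to w$ uniformly and $y^k\to y$ weakly. The limit satisfies $w'=-Ay$ and $y_jw_j=0$ for all $j$. At almost every time at which $\{j:w_j=0\}=K$, we have $y\in\R^K$ and $0=w_K'=-A_Ky_K$. So $y=0$ almost everywhere. This contradicts $|w(1)-w(0)|=1/2$ and proves the claim.

Let $F=\sgn(\Psi)|\Psi|^{1/2}$, so that $|F(w)|\le C|w|$. On an arc with $\int|e|\le\varepsilon\rho$, the function $F(w)$ drops by at least a fixed multiple of $\rho$, while $\int|y|\le C\rho$. On any other arc, $\rho\le\varepsilon^{-1}\int|e|$. Hence there are constants $C_1,C_2$ such that on every arc
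\[
\int_s^t|y|\le C_1\big(F(w(s))-F(w(t))\big)+C_2\int_s^t|e| .
\]
A compact interval on which $w\ne0$ consists of finitely many consecutive arcs and a final incomplete one. On the last piece \eqref{local} applies, and $\sup|w|$ is at most three times the final value of $|w|$. Summation gives \eqref{length} on every such interval, and hence on the closure of each component of $\{w\neq0\}$. Almost everywhere on $\{w=0\}$ we have $y=A^{-1}e$. We add these estimates, and all endpoint terms vanish except those at $t_0$ and $t_1$.
\end{proof}

Let $\mathcal O$ be the set of nondegenerate positive matrices $A$ such that every $A_K$ and every $A_K^T$ has the length property.

\begin{theorem}\label{thm:connect}
The set $\mathcal O$ is open and contains every nondegenerate symmetrizable positive matrix. Every $A\in\mathcal O$ satisfies \eqref{U}. If $A\in\mathcal O$ and $r$ is generic, then for every $b$ with mean $r$ and every $c$:
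\begin{enumerate}[{\rm(i)}]
\item $\PP$ has a nonconstant full orbit from $\theta^I$ to $\theta^J$ if and only if $I\to J$.
\item Along every such orbit, the unstable manifold of $\theta^I$ and the stable manifold of $\theta^J$ for $\PP|_{\R^K}$ are transverse in $\R^K$, where $K$ is the support of the orbit.
\end{enumerate}
\end{theorem}

\begin{proof}
Symmetrizability passes to transposes and principal submatrices, so the first assertion follows from Lemma \ref{lem:length}. The second follows from \eqref{closedlength} with $y=Dw$ and $e=0$, together with Proposition \ref{prop:U}(i).

(i) Necessity is part of Theorem \ref{thm:main}. Let $I\to J$. Passing to a subsystem, we assume $I\cup J=N$. Write $\theta^J(t)$ for the harmonic solution through $\theta^J$. For $t\ge1$ define
\[
x_j(t)=\theta^J_j(t)\quad(j\in J),\qquad x_j(t)=\exp\int_0^t\big(b-cA\theta^J\big)_j\quad(j\notin J).
\]
Define $x$ for $t\le-1$ in the same way with $I$, and interpolate $\log x$ linearly on $[-1,1]$. Since $I\to J$, the difference $x-\theta^J$ decays exponentially at $+\infty$, and $x-\theta^I$ decays exponentially at $-\infty$. Hence $\beta=(\log x)'-b+cAx$ is integrable on $\R$. Also $\int_\R cx_j=\infty$ for every $j$.

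For large $T$, Lemma \ref{lem:exist} therefore gives a positive solution $\tilde x$ of \eqref{model} on $[-T,T]$ with
\[
\int_{-T}^Tc\tilde x=\int_{-T}^Tcx-A^{-1}\int_{-T}^T\beta .
\]
The function $w=\log\tilde x-\log x$ satisfies $w'=-Ay-\beta$ with $y_j=cx_j(e^{w_j}-1)$, and $w(-T)=w(T)$. By \eqref{closedlength}, both $\int|y|$ and the variation of $w$ are bounded independently of $T$. As $\int_{-T}^Tcx_j\to\infty$, each $|w_j|$ is somewhere at most $1$ when $T$ is large. Thus $w$ is bounded uniformly in $T$.

Let $T\to\infty$ along a subsequence. We obtain a solution $xe^w$ of \eqref{model} on $\R$ such that $w$ has bounded variation and $\int_\R cx_j|e^{w_j}-1|<\infty$. It follows that $w_j(+\infty)=0$ for $j\in J$ and $w_j(-\infty)=0$ for $j\in I$. This solution connects $\theta^I$ to $\theta^J$.

(ii) We may assume $K=N$. Suppose that transversality fails along a solution $x$. By hyperbolicity, the adjoint variational equation then has a nonzero solution $\phi$ that tends to $0$ at $\pm\infty$. By (b), $\psi=\diag(x)\phi$ solves $\psi'=DA^T\psi$ with $D=c\diag(x)$. Hence $w(t)=A^T\psi(-t)$ solves $w'=-A^TD(-t)w$ and tends to $0$ at $\pm\infty$. Estimate \eqref{length} for $A^T$ shows that $w$ is constant. So $w=0$, a contradiction.
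\end{proof}

\subsection{Environments that are not periodic}

We keep $c$ as before, but replace $\int_0^tb$ by any continuous function $B$ with $B(0)=0$ and $B(t)/t\to r$. A positive solution now means a continuous positive function $x$ satisfying
\begin{equation}\label{integral}
\log x(t)=\log x(0)+B(t)-AY(t),\qquad Y(t)=\int_0^tcx .
\end{equation}
This covers almost periodic growth rates, and almost every realization of integrable stationary ergodic ones. It also covers, path by path, the It\^o system $dx_i=x_i(b-Ax)_i\,dt+x_i\,dE_i$, where $b$ is constant and $E$ is a Brownian motion with covariance $\Sigma$. In that case $r_i=b_i-\Sigma_{ii}/2$.

\begin{theorem}\label{thm:aperiodic}
Let $A$ be nondegenerate and $r$ generic. Suppose that the invasion graph has no cycle, as is the case under \eqref{U}. Then for every positive solution of \eqref{integral} there is a feasible $J$ with $\lambda^J\le0$ such that, as $t\to\infty$,
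\[
\frac1t\int_0^tcx\to q^J,\qquad \frac1t\log x(t)\to\lambda^J .
\]
\end{theorem}

\begin{proof}
We pass to a fluid limit, as in the theory of reflected processes \cite{DW}.

\emph{Step 1: compactness.} Estimate \eqref{bound} remains valid and gives $\log x_i(t)\le o(t)$. For $0\le s<t$, let $s'$ be the last time in $[s,t]$ with $x_i\ge1$, or $s'=s$ if there is none. On $[s,s']$, equation \eqref{integral} and the positivity of $A$ give $a_{ii}(Y_i(s')-Y_i(s))\le|r|(t-s)+o(t)$. On $(s',t]$ we have $x_i<1$. Therefore
\[
0\le Y_i(t)-Y_i(s)\le C(t-s)+o(t),
\]
uniformly in $s$. So every sequence $T\to\infty$ has a subsequence along which $Y_T(t)=Y(Tt)/T$ converges locally uniformly. Let $\mathcal L$ be the set of limits. It is closed and invariant under the same rescaling. Each $Z\in\mathcal L$ is Lipschitz, and $u(t)=rt-AZ(t)$ is the limit of $T^{-1}\log x(Tt)$. Hence
\begin{equation}\label{fluid}
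u'=r-AZ',\qquad Z'\ge0,\qquad u\le0,\qquad u_jZ_j'=0\quad\text{a.e.}
\end{equation}

\emph{Step 2: in every Lipschitz solution of \eqref{fluid}, $Z$ is piecewise linear, and its successive slopes $q^{I_1},\dots,q^{I_m}$ satisfy $I_1\to\dots\to I_m$.}
By \eqref{fluid}, the slope of any linear piece is $q^I$ for a feasible $I$. At a corner from $q^I$ to $q^J$, each $u_j$ with $j\in I\cup J$ attains its maximum $0$. This gives $\lambda^I_j\ge0\ge\lambda^J_j$ for these $j$, so $I\to J$ by genericity.

We now use induction on $n$. Near a time at which some $u_j<0$, the coordinate $Z_j$ is constant and the others solve \eqref{fluid} for a subsystem. So $Z$ is locally piecewise linear on each component of $\{u\ne0\}$. It has at most $2^n$ pieces there, because the graph has no cycle.

Suppose that $u$ vanishes at both ends of such a component. The first slope $q^I$ and the last slope $q^J$ then satisfy $\lambda^I\le0\le\lambda^J$, and neither vector is zero. This implies $J\to I$ and closes a cycle, which is impossible. Hence $\{u=0\}$ is empty, a point, or an interval on which $Z'=A^{-1}r$. This proves the claim.

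\emph{Step 3: convergence.} Number the feasible sets so that the numbers increase along edges. Let $J$ have the highest number among the sets for which $q^J$ is a slope of some $Z\in\mathcal L$. Then $q^J$ is the last slope of that $Z$. By rescaling, $tq^J$ belongs to $\mathcal L$; say $Y_{T_k}(t)\to tq^J$. In particular $\lambda^J\le0$.

Suppose that $Y(t)/t$ does not converge to $q^J$. For a small $\varepsilon>0$, let $S_k$ be the first time after $T_k$ with $|Y(S_k)/S_k-q^J|=\varepsilon$. Then $S_k/T_k\to\infty$. A limit $Z$ of $Y_{S_k}$ satisfies $|Z(t)/t-q^J|\le\varepsilon$ on $(0,1]$, with equality at $t=1$. If $\varepsilon$ is smaller than the distances between equilibria, then the first slope of $Z$ is $q^J$, and $Z$ has a second slope. This contradicts the choice of $J$. Thus $Y(t)/t\to q^J$, and the other limit follows from \eqref{integral}.
\end{proof}

\section{Discussion}\label{sec:disc}

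In \cite{NWX1}, uniqueness of the positive fixed point was the hypothesis needed to complete several of the three-dimensional phase portraits. When uniqueness is required for all seasons, it becomes the algebraic condition \eqref{U}. For generic parameters it then forces convergence for any number of species, and the stable communities are those of the averaged system. For symmetrizable and nearly symmetrizable matrices, the connections between communities are also independent of the seasons. The neighborhood of a symmetrizable matrix in which this holds does not shrink as the seasons become longer or harsher. For these matrices the conclusion of Chesson and Huntly extends from invasion rates to the global dynamics.

Three questions remain open here. First, \eqref{U} is an infinite family of inequalities. One word can refute it, and we have given finite conditions that imply it, but we do not know a finite test equivalent to it. Second, the proof that \eqref{U} is necessary may use many seasons per period, so for the two-season model of \cite{HZ,NWX1} we have proved only its sufficiency. Third, we have shown that every edge of the invasion graph is realized when $A\in\mathcal O$, and we do not know whether \eqref{U} alone is enough for this.

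\end{document}
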